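\documentclass[12pt,english]{smfart}

\usepackage{smfthm}
\usepackage{amssymb}

\newcommand{\val}{\operatorname{val}}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\Fq}{\mathbf{F}_q}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Fpbar}{\overline{\mathbf{F}}_p}
\newcommand{\Qpbar}{\overline{\mathbf{Q}}_p}
\newcommand{\eps}{\epsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\projlim}{\varprojlim}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\G}{\operatorname{GL}_2(\Qp)}
\newcommand{\KK}{\operatorname{GL}_2(\Zp)}
\newcommand{\B}{\mathrm{B}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gal}{\mathcal{G}_{\Qp}}
\newcommand{\inert}{\mathcal{I}_{\Qp}}
\newcommand{\et}{\widetilde{\mathbf{E}}}
\newcommand{\esep}{\mathbf{E}^{\mathrm{sep}}}
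\newcommand{\ddiese}{\mathrm{D}^{\sharp}}
\newcommand{\dfont}{\mathrm{D}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\smat}[1]{\left( \begin{smallmatrix} #1 \end{smallmatrix} \right)}
\newcommand{\pmat}[1]{\begin{pmatrix} #1 \end{pmatrix}}
\newcommand{\dpar}[1]{(\!( #1 )\!)}
\newcommand{\dcroc}[1]{[\![ #1 ]\!]}


\title{On the presentation of Colmez' modular representations of $\mathrm{B}_2(\mathbf{Q}_p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{11F70, 11F80, 11F85, 22E50}

\keywords{Borel subgroup, compact induction, $(\varphi,\Gamma)$-modules, supersingular representations}

\NumberTheoremsIn{subsection}

\begin{document}

\begin{abstract}
Let $W$ be an absolutely irreducible mod $p$ representation of $\operatorname{Gal}(\overline{\mathbf{Q}}_p/\mathbf{Q}_p)$ of dimension at least $2$. Berger has written Colmez' representation $\Omega(W)$ of the Borel subgroup of $\operatorname{GL}_2(\mathbf{Q}_p)$ as a compact induction modulo one relation, and has identified it with the restriction of a supersingular representation when $\dim(W)=2$. We give a short proof of both results. It uses no irreducibility theorem for representations of the Borel subgroup, and the irreducibility of $\Omega(W)$ comes out as a consequence.
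\end{abstract}

\begin{altabstract}
Soit $W$ une repr\'esentation modulo $p$ absolument irr\'eductible de $\operatorname{Gal}(\overline{\mathbf{Q}}_p/\mathbf{Q}_p)$, de dimension au moins $2$. Berger a \'ecrit la repr\'esentation $\Omega(W)$ de Colmez comme quotient d'une induite compacte par une seule relation, et l'a identifi\'ee \`a la restriction d'une supersinguli\`ere lorsque $\dim(W)=2$. Nous donnons une preuve courte de ces deux r\'esultats. Elle n'utilise aucun th\'eor\`eme d'irr\'eductibilit\'e pour les repr\'esentations du sous-groupe de Borel, et l'irr\'eductibilit\'e de $\Omega(W)$ s'en d\'eduit.
\end{altabstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

The subject of this article is the representation $\Omega(W)$ of the upper triangular Borel subgroup $\B$ of $\G$ which Colmez \cite{CPG} builds from the $(\phi,\Gamma)$-module of a mod $p$ representation $W$ of $\gal=\operatorname{Gal}(\Qpbar/\Qp)$. When $W$ is absolutely irreducible of dimension $2$, it is the restriction to $\B$ of the supersingular representation that Breuil \cite{BR1} matches with $W$. Berger obtained this indirectly in \cite{LB5}, and again in \cite{LB08} from Pa\v{s}k\={u}nas' theorem \cite{P07} that such a restriction is irreducible. It also follows from Colmez' construction of an inverse functor in \cite{CGL}. In \cite{LB}, Berger found a presentation of $\Omega(W)$ in every dimension $n \geq 2$. His proof produces a nonzero map from an explicit representation $\Pi_n(h,\sigma)$ to $\Omega(W)$ and shows that both are irreducible. For the source, this takes a long analysis of functions on the tree of $\G$. For the target, it takes Colmez' classification of the closed $\B$-stable subspaces of the dual of $\Omega(W)$.

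We show that this map is bijective without either of these two steps. The first chapter reduces the injectivity of any map out of $\Pi_n(h,\sigma)$ to the linear independence of $n$ vectors, the second finds these vectors in $\Omega(W)$, and the third draws the conclusions. No result of \cite{LB} is assumed. The only theory that we quote is Fontaine's, together with the constructions needed to state the theorems.

Here are the statements. The coefficient field $E$ is a finite extension of $\Fp$, for any prime $p$. Write $\Z$ for the center of $\B$ and $\K$ for $\B \cap \KK$. Throughout, $n$ and $h$ are integers with
\[ n \geq 2 \quad\text{and}\quad 1 \leq h < (p^n-1)/(p-1), \]
a range which contains the range $1 \leq h \leq p^{n-1}-1$ of \cite{LB}. Let $\sigma_1,\sigma_2 : \Qp^\times \to E^\times$ be smooth characters taking the same value $\lambda$ at $p$, and let $\sigma=\sigma_1 \otimes \sigma_2$ be the character $\smat{a & b \\ 0 & d} \mapsto \sigma_1(a)\sigma_2(d)$. The compact induction $\ind_{\K\Z}^{\B}\sigma = E[\B] \otimes_{E[\K\Z]} \sigma$ is generated by $\one_\sigma = 1 \otimes 1$, and $\Pi_n(h,\sigma)$ is its quotient by the subrepresentation generated by
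\[ \rho = (-\lambda^{-1})^n \pmat{1 & 0 \\ 0 & p^n} \one_\sigma + \sum_{j=0}^{p^n-1} \binom{j}{h(p-1)} \pmat{1 & -jp^{-n} \\ 0 & 1} \one_\sigma. \]

On the Galois side, $\omega$ is the mod $p$ cyclotomic character, and $\omega_n$ is the character of the inertia group $\inert$ obtained by reducing $g(\pi_n)/\pi_n$, where $\pi_n^{p^n-1}=-p$. Characters of $\gal$ are viewed as characters of $\Qp^\times$, with $p$ corresponding to a geometric frobenius and $\omega(p)=1$. The integer $h$ is \emph{primitive} if $h,ph,\hdots,p^{n-1}h$ are distinct modulo $p^n-1$, that is, if $(p^n-1)/(p^d-1)$ does not divide $h$ for any proper divisor $d$ of $n$. In that case, $\ind(\omega_n^h)$ denotes the representation of $\gal$, unique up to isomorphism, which has determinant $\omega^h$ and on which $\inert$ acts (over $\Fpbar$) by $\oplus_{i=0}^{n-1} \omega_n^{p^i h}$. Our first result (theorem \ref{main}) is the main theorem of \cite{LB}, where it is theorem B.

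\begin{enonce*}{Theorem A}
For every primitive $h$ and every character $\chi : \gal \to E^\times$, we have
\[ \Omega(\ind(\omega_n^h) \otimes \chi) \simeq \Pi_n(h,\chi\omega^{h-1} \otimes \chi). \]
\end{enonce*}

The same criterion for injectivity gives theorem C of \cite{LB} (see theorem \ref{super}), in which $T$ is the Hecke operator of Barthel and Livn\'e \cite{BL}.

\begin{enonce*}{Theorem B}
For $1 \leq h \leq p$, there are $\B$-equivariant isomorphisms
\[ \Omega(\ind(\omega_2^h) \otimes \chi) \simeq \Pi_2(h,\chi\omega^{h-1} \otimes \chi) \simeq \frac{\ind_{\KK\Z}^{\G} \Sym^{h-1} E^2}{T} \otimes (\chi \circ \det). \]
\end{enonce*}

We also recover theorem D of \cite{LB}, which concerns $h=1$ (corollary \ref{hone}), and the irreducibility theorem on which that article rests (theorem \ref{irred}). Neither is used in the proofs of theorems A and B.

\begin{enonce*}{Theorem C}
The representation $\Pi_n(h,\sigma)$ is irreducible for every primitive $h$.
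\end{enonce*}

The idea is as follows. Let $F=\smat{p & 0 \\ 0 & 1}$ and $t = 1-\smat{1 & -1 \\ 0 & 1}$, so that $Ft=t^pF$ in $E[\B]$. Up to a twist, the relation $\rho=0$ says that the generator $v$ satisfies $t^mF^nv=\pm v$, where $m=p^n-1-h(p-1)$. The cyclic modules $E[t] F^j v$, on which $t$ is nilpotent, therefore fall into $n$ increasing chains, and the kernel of $t$ on each chain is a line. Every vector is carried into the sum of the chains by a power of $F$. A map under which these $n$ lines have independent images is thus injective. In $\Omega(W)$, the images are spanned by the constant terms of $n$ coordinates, whose independence is obvious.

Several ingredients come from earlier work. The use of the ring generated by $t$ and $F$ is due to Emerton \cite{EM}, following Colmez, and Emerton's results are an input to the classification of irreducible representations of $\B$ by Berger and Vienney \cite{BV}. The closest work to ours is that of Grosse-Kl\"onne (\S 6.2 of \cite{GK1} and \S 1 of \cite{GK2}). His standard cyclic modules are generated by cycles of vectors like our $v_j$. He relates their duals to $\psi$-stable lattices, and gives irreducibility criteria akin to the argument for theorem C. The two relations \eqref{twocycle} in a supersingular representation are well known (compare \cite{CGL} and \cite{EM}). Finally, the formulas for the $(\phi,\Gamma)$-module, its determinant and its lattice, and the choice of the linear form $\theta_0$, are Berger's \cite{LB} up to signs. What we add is the observation that Berger's single relation already forces such a cycle on $\Pi_n(h,\sigma)$, because $F$ is invertible, and that this suffices to compare $\Pi_n(h,\sigma)$ directly with both targets.

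\section{Representations of $\B_2(\Qp)$ with one relation}
\label{onerel}

This chapter rewrites the relation $\rho$ and derives the criterion for injectivity. We set
\[ q=p^n, \qquad \eps=(-1)^{n-1}, \qquad H=h(p-1), \qquad m=q-1-H, \]
so that $H \geq 1$ and $m \geq 1$.

\Subsection{The operators $t$ and $F$}
\label{operators}

Let $\eta=\eta_1 \otimes \eta_2$ be a smooth character of $\B$ with $\eta_1(p)=\eta_2(p)$. Twisting by $\eta$ multiplies the action of $\smat{1 & 0 \\ 0 & p^n}$ by $\eta_2(p)^n$ and does not change that of unipotent matrices, so that
\begin{equation}\label{twistpi}
\Pi_n(h,\sigma) \otimes \eta \simeq \Pi_n(h,\sigma\eta).
\end{equation}
We therefore assume in this chapter that $\lambda=1$, and then $\smat{p & 0 \\ 0 & p}$ acts trivially. In $E[\B]$, let
\[ u=\pmat{1 & -1 \\ 0 & 1}, \qquad t=1-u, \qquad F=\pmat{p & 0 \\ 0 & 1}. \]
We have $Fu=u^pF$ and hence $Ft=t^pF$.

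\begin{lemm}\label{binom}
If $Q$ is a power of $p$ and $0 \leq k < Q$, then $\sum_{j=0}^{Q-1} \binom{j}{k} u^j = u^k t^{Q-1-k}$.
\end{lemm}

\begin{proof}
In $\Fp\dcroc{U}$, we have
\[ U^k(1-U)^{Q-1-k} = (1-U^Q) \frac{U^k}{(1-U)^{k+1}} = (1-U^Q) \sum_{j \geq 0} \binom{j}{k} U^j. \]
The left side is a polynomial of degree $<Q$, so it is the truncation of the right side modulo $U^Q$.
\end{proof}

\begin{coro}\label{relation}
The representation $\Pi_n(h,\sigma)$ is the quotient of $\ind_{\K\Z}^{\B}\sigma$ by the subrepresentation generated by $(t^mF^n-\eps)\one_\sigma$.
\end{coro}

\begin{proof}
Since $F^n \smat{1 & -jp^{-n} \\ 0 & 1} = u^jF^n$ and $u$ fixes $\one_\sigma$, lemma \ref{binom} gives $F^n\rho = u^H (t^mF^n-\eps)\one_\sigma$.
\end{proof}

\Subsection{A criterion for injectivity}
\label{criterion}

Write $m=a_0p^{n-1}+a_1p^{n-2}+\cdots+a_{n-1}$ in base $p$, and extend the digits by $a_{j+n}=a_j$. Let $m_0=0$ and $m_{j+1}=pm_j+a_j$, so that $m_n=m$ and $m_j \to \infty$. Let $v$ be the image of $\one_\sigma$ in $\Pi_n(h,\sigma)$, and define
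\[ v_0=v, \qquad v_{j+1}=t^{a_j}Fv_j \quad (j \geq 0). \]
The rule $Ft=t^pF$ gives $v_j=t^{m_j}F^jv$. By corollary \ref{relation}, we have $v_n=\eps v_0$, and hence $v_{j+n}=\eps v_j$ for all $j$.

\begin{lemm}\label{killed}
We have $tv_j=0$ for all $j \geq 0$.
\end{lemm}

\begin{proof}
This holds if $n$ divides $j$, because $u$ fixes $v$. It passes from $j+1$ to $j$, because $Ftv_j=t^pFv_j=t^{p-a_j}v_{j+1}$, where $p-a_j \geq 1$ and $F$ is invertible.
\end{proof}

\begin{prop}\label{key}
If $w \in \Pi_n(h,\sigma)$ is nonzero, then there are $k,\ell \geq 0$ and scalars $c_0,\hdots,c_{n-1}$, not all zero, such that $t^\ell F^k w = c_0v_0+\cdots+c_{n-1}v_{n-1}$.
\end{prop}

\begin{proof}
Let $M_j=E[t] \cdot F^jv$ for $j \geq 0$. Since $w \neq 0$ we have $v \neq 0$, and no $v_j$ is zero because the recursion leads from $v_j$ back to $\pm v$. By lemma \ref{killed}, $M_j \simeq E[t]/t^{m_j+1}$ and the kernel of $t$ on $M_j$ is $Ev_j$. Moreover $M_j \subset M_{j+n}$, because $F^jv=\eps t^{mp^j}F^{j+n}v$.

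Any $b \in \B$ lies in a coset $\smat{p^s & z \\ 0 & 1}\K\Z$. If $k$ is large, then $j=s+k \geq 0$ and $p^kz \in \Zp$. Choosing an integer $i \geq 0$ with $i \equiv -p^kz \bmod{p^j}$, we get $F^kb \in u^iF^j\K\Z$ and so $F^kbv \in M_j$. Now $w$ is a finite linear combination of vectors $bv$. The inclusions $M_j \subset M_{j+n}$ thus allow us to write, for suitable $k$ and $N$,
\[ F^kw = w_N+\cdots+w_{N+n-1} \quad\text{with } w_j \in M_j. \]
The $w_j$ are not all zero. Let $\ell$ be the largest integer such that the $t^\ell w_j$ are not all zero. Each $t^\ell w_j$ is then killed by $t$ and so is a multiple of $v_j$. We conclude by using $v_{j+n}=\eps v_j$.
\end{proof}

\begin{coro}\label{inject}
A $\B$-equivariant map from $\Pi_n(h,\sigma)$ to any representation of $\B$ is injective as soon as the images of $v_0,\hdots,v_{n-1}$ are linearly independent.
\end{coro}

\begin{proof}
A nonzero $w$ in the kernel would give a linear relation between these images, by proposition \ref{key}.
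\end{proof}

\section{Colmez' representation $\Omega(W)$}
\label{galois}

We now assume that $h$ is primitive. We determine the $(\phi,\Gamma)$-module of $\ind(\omega_n^h)$, and read off from it vectors of $\Omega(\ind(\omega_n^h))$ which obey the same recursion as the $v_j$.

\Subsection{The $(\phi,\Gamma)$-module and its lattice}
\label{module}

We use the following facts, for which see \cite{F90} and \cite{W83}. The field $\et=\projlim_{x \mapsto x^p} \Cp$ contains $\Fp\dpar{X}$ and its separable closure $\esep$. It carries the frobenius $\phi : y \mapsto y^p$ and an action of $\gal$. On $\Fp\dpar{X}$, this action factors through the cyclotomic quotient $\Gamma=\{\gamma_a\}_{a \in \Zp^\times}$, with $\gamma_a(X)=(1+X)^a-1$. The projection $y \mapsto y^{(0)}$ from $\et$ to $\Cp$ is multiplicative and $\gal$-equivariant. The formula $\val_p(y^{(0)})$ defines the valuation of $\et$, for which $X$ has valuation $p/(p-1)$, and the projection identifies the two residue fields.

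A $(\phi,\Gamma)$-module over $E\dpar{X}$ is a finite dimensional vector space with commuting continuous semilinear actions of $\phi$ and $\Gamma$ (both trivial on $E$), which is spanned by the image of $\phi$. Fontaine's functor $W \mapsto \dfont(W)$ is a tensor equivalence from the $E$-linear representations of $\gal$ to these modules, and $\esep \otimes_{\Fp\dpar{X}} \dfont(W) = \esep \otimes_{\Fp} W$ compatibly with $\phi$ and $\gal$. In particular, if $E=\Fp$, then $W^*$ is the space of $\Fp\dpar{X}$-linear maps $\dfont(W) \to \esep$ that commute with $\phi$. Twisting $W$ by $\chi$ multiplies $\phi$ by $\chi(p)$ and $\gamma_a$ by $\chi(a)$.

We work with the variable $t=-X$. Formula \eqref{transpose} below explains the reuse of the letter.

\begin{prop}\label{phigamma}
The module $\dfont(\ind(\omega_n^h))$ has a basis $e,\phi(e),\hdots,\phi^{n-1}(e)$ such that $\phi^n(e)=\eps t^{-H}e$ and $\gamma(e) \in (1+t\Fp\dcroc{t}) \cdot e$ for all $\gamma \in \Gamma$.
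\end{prop}

\begin{proof}
We may take $E=\Fp$. Let $\dfont$ be the $\phi$-module in the statement. The series $\gamma(t)/t$ has constant term $\omega(\gamma)$ and $p-1$ divides $H$, so $(t/\gamma(t))^H$ lies in the pro-$p$-group $1+t\Fp\dcroc{t}$. It has a unique $(q-1)$-th root $\kappa_\gamma$ in that group, and $\gamma \mapsto \kappa_\gamma$ is a continuous cocycle. The formulas $\gamma(\phi^j(e))=\kappa_\gamma^{p^j}\phi^j(e)$ are compatible with $\phi^n(e)=\eps t^{-H}e$, so they make $\dfont$ into a $(\phi,\Gamma)$-module $\dfont(W)$. It remains to compute $\det W$ and $W|_{\inert}$.

The vector $\delta = t^h e \wedge \phi(e) \wedge \cdots \wedge \phi^{n-1}(e)$ is fixed by $\phi$ and hence spans $\det W$. The scalar $\gamma(\delta)/\delta \in \Fp^\times$ is congruent to $\omega(\gamma)^h$ modulo $t$, so that $\det W=\omega^h$.

Evaluation at $e$ identifies $W^*$ with the $\Fq$-line $\{z \in \esep : z^q=\eps t^{-H}z\}$, on which $g \in \gal$ acts by $z \mapsto g(z)/\kappa_g$. If $g \in \inert$, then this map is $\Fq$-linear, so it is a scalar of $\Fq^\times$, which we can compute in the residue field. There $\kappa_g$ becomes $1$. A nonzero $z$ has valuation $-ph/(q-1)$, so $z^{(0)}$ is $\pi_n^{-ph}$ times a unit, and $g(z)/z$ reduces to $\omega_n(g)^{-ph}$. The characters of $\inert$ in $\Fpbar \otimes_{\Fp} W$ are therefore the $\omega_n^{p^ih}$ for $i \in \ZZ/n\ZZ$.
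\end{proof}

Let $d_j=p-1-a_j$, so that $H=d_0p^{n-1}+\cdots+d_{n-1}$, and define
\[ f_0=e, \qquad f_{j+1}=t^{d_j}\phi(f_j) \quad (j \geq 0). \]
Thus $f_j=t^{h_j}\phi^j(e)$, where $h_0=0$ and $h_{j+1}=ph_j+d_j$. As $h_n=H$, we have $f_{j+n}=\eps f_j$.

An element $y$ of a $(\phi,\Gamma)$-module has a unique expansion $\sum_{i=0}^{p-1}(1+X)^i\phi(y_i)$, and $\psi$ is the continuous operator $y \mapsto y_0$. Expanding $t^r=(1-(1+X))^r$ for $0 \leq r \leq p-1$ shows that $\psi(t^i\phi(y))=t^{\lfloor i/p \rfloor}y$ for all $i \in \ZZ$. Hence
\begin{equation}\label{psi}
\psi(t^if_{j+1}) = t^{\lfloor (i+d_j)/p \rfloor} f_j.
\end{equation}
Colmez' module $\ddiese(W)$ is the unique $E\dcroc{t}$-lattice $L$ of $\dfont(W)$ such that $\psi(L)=L$ and such that every element of $\dfont(W)$ is sent into $L$ by some power of $\psi$ (proposition II.4.2 of \cite{CPG}).

\begin{lemm}\label{lattice}
We have $\ddiese(\ind(\omega_n^h)) = \oplus_{j=0}^{n-1} E\dcroc{t}f_j$.
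\end{lemm}

\begin{proof}
This lattice is stable under $\psi$ by \eqref{psi}, and $\psi$ maps it onto itself because $\psi(\phi(\alpha)f_{j+1})=\alpha f_j$ for $\alpha \in E\dcroc{t}$. It remains to follow the monomials with negative exponent. In \eqref{psi}, an exponent $i \leq -2$ increases strictly, while $i=-1$ is unchanged if $d_j=0$ and becomes $0$ otherwise. Since $H \geq 1$, some $d_j$ is nonzero, and so every monomial eventually enters the lattice.
\end{proof}

\Subsection{Linear forms on the lattice}
\label{forms}

Let $W=\ind(\omega_n^h) \otimes \chi$. The compact space $\projlim_\psi \ddiese(W)$ consists of the sequences $y=(y_i)_{i \geq 0}$ in $\ddiese(W)$ with $\psi(y_{i+1})=y_i$. Colmez' action of $\B$ on it (\S III of \cite{CPG}), normalized as in \cite{LB}, is given for $x \in \Qp^\times$, $a \in \Zp^\times$ and $z \in \Qp$ by
\begin{align*}
\left(\smat{x & 0 \\ 0 & x} y\right)_i & = (\omega^{h-1}\chi^2)(x)^{-1}y_i, &
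\left(\smat{1 & 0 \\ 0 & p} y\right)_i & = \psi(y_i), \\
\left(\smat{1 & 0 \\ 0 & a} y\right)_i & = \gamma_a^{-1}(y_i), &
\left(\smat{1 & z \\ 0 & 1} y\right)_i & = (1+X)^{p^iz}y_i \quad\text{if } p^iz \in \Zp.
\end{align*}
By definition, $\Omega(W)$ is the continuous dual of this space. Twisting by $\chi$ multiplies $\psi$ by $\chi(p)^{-1}$ and does not change the lattice. The formulas above show that $(y_i) \mapsto (\chi(p)^iy_i)$ is an isomorphism from $(\projlim_\psi \ddiese(\ind(\omega_n^h))) \otimes (\chi \circ \det)^{-1}$ to $\projlim_\psi \ddiese(W)$, so that
\begin{equation}\label{twistomega}
\Omega(W) \simeq \Omega(\ind(\omega_n^h)) \otimes (\chi \circ \det).
\end{equation}

For the rest of this paragraph, $\chi=1$. Let $L^*$ be the continuous dual of $L=\ddiese(W)$. Since $\psi(L)=L$, we can embed $L^*$ in $\Omega(W)$ by sending $\theta$ to $y \mapsto \theta(y_0)$. For $\theta \in L^*$ and $f \in L$, we then have
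\begin{equation}\label{transpose}
(t\theta)(f)=\theta(tf), \qquad F\theta=\theta \circ \psi, \qquad \smat{1 & 0 \\ 0 & a}\theta=\theta \circ \gamma_a.
\end{equation}
In addition, $(F^{-k}\theta)(y)=\theta(y_k)$. A continuous linear form on $\projlim_\psi L$ factors through some $y \mapsto y_k$, so that $\Omega(W)=\cup_{k \geq 0}F^{-k}L^*$.

For $j \geq 0$, let $\theta_j \in L^*$ be the form which sends $\alpha(t)f_j$ to $\alpha(0)$ and which is zero on the other $n-1$ summands of $L$. We have $\theta_{j+n}=\eps\theta_j$, and $\theta_0,\hdots,\theta_{n-1}$ are linearly independent.

\begin{prop}\label{theta}
The forms $\theta_j$ have the following properties:
\begin{enumerate}
\item $\K\Z$ acts on $\theta_0$ by $\omega^{h-1} \otimes 1$;
\item $\theta_{j+1}=t^{a_j}F\theta_j$, and hence $\theta_j=t^{m_j}F^j\theta_0$, for all $j \geq 0$;
\item $\theta_0$ generates $\Omega(W)$.
\end{enumerate}
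\end{prop}

\begin{proof}
The center acts by $\omega^{h-1}$. Neither $\Gamma$ (by proposition \ref{phigamma}) nor multiplication by $(1+X)^z$ with $z \in \Zp$ changes the constant term of the coordinate on $f_0$. This gives (1).

By \eqref{transpose}, $t^{a_j}F\theta_j$ is the form $f \mapsto \theta_j(\psi(t^{a_j}f))$. By \eqref{psi}, it is zero on all summands of $L$ but $E\dcroc{t}f_{j+1}$, and it sends $t^if_{j+1}$ to $\theta_j(t^{\lfloor (i+p-1)/p \rfloor}f_j)$. This is $1$ if $i=0$ and $0$ if $i \geq 1$, which gives (2).

The form $F^j\theta_0$ is zero on all summands but $E\dcroc{t}f_j$. By (2), it is $1$ on $t^{m_j}f_j$ and zero on $t^{m_j+1}E\dcroc{t}f_j$. The $t^iF^j\theta_0$ with $0 \leq i \leq m_j$ are therefore a triangular basis of the dual of $(E\dcroc{t}/t^{m_j+1})f_j$. Letting $j$ tend to infinity in each class modulo $n$, we see that $E[\B]\theta_0$ contains $L^*$. It then contains every $F^{-k}L^*$, which gives (3).
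\end{proof}

\section{The isomorphisms}
\label{isom}

This last chapter applies corollary \ref{inject} twice, first to $\Omega(W)$ and then to the supersingular representations.

\Subsection{Galois representations of dimension $n$}
\label{dimn}

\begin{theo}\label{main}
If $h$ is primitive and $W=\ind(\omega_n^h) \otimes \chi$, then $\Pi_n(h,\chi\omega^{h-1} \otimes \chi) \simeq \Omega(W)$.
\end{theo}

\begin{proof}
By \eqref{twistpi} and \eqref{twistomega}, we may assume that $\chi=1$. By proposition \ref{theta}, $\K\Z$ acts on $\theta_0$ by $\omega^{h-1} \otimes 1$ and $t^mF^n\theta_0=\theta_n=\eps\theta_0$. Corollary \ref{relation} thus provides a map $\Pi_n(h,\omega^{h-1} \otimes 1) \to \Omega(W)$ which sends $v$ to $\theta_0$. It is surjective because $\theta_0$ generates $\Omega(W)$. It sends $v_j$ to $\theta_j$, so it is injective by corollary \ref{inject}.
\end{proof}

For $\sigma=1 \otimes 1$, let $T_+$ and $T_-$ be the endomorphisms of the representation $\ind_{\K\Z}^{\B}\sigma$ which send $\one_\sigma$ to $\sum_{j=0}^{p-1}\smat{p & j \\ 0 & 1}\one_\sigma$ and to $\smat{1 & 0 \\ 0 & p}\one_\sigma$ respectively.

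\begin{coro}\label{hone}
The representation $\Omega(\ind(\omega_n) \otimes \chi)$ is the twist by $\chi \circ \det$ of the cokernel of $T_-+(-1)^nT_+^{n-1}$.
\end{coro}

\begin{proof}
The vector $\smat{p & j \\ 0 & 1}\one_\sigma$ depends only on $j$ modulo $p$, so $T_+\one_\sigma=\sum_{j=0}^{p-1}u^jF\one_\sigma=t^{p-1}F\one_\sigma$. Hence $F(T_-+(-1)^nT_+^{n-1})\one_\sigma=(1-\eps t^{q-p}F^n)\one_\sigma$. As $m=q-p$ when $h=1$, corollary \ref{relation} shows that the cokernel is $\Pi_n(1,\sigma)$, and theorem \ref{main} applies.
\end{proof}

\begin{theo}\label{irred}
If $h$ is primitive, then $\Pi_n(h,\sigma)$ is irreducible for every $\sigma$.
\end{theo}

\begin{proof}
By \eqref{twistpi}, we may take $\sigma=\omega^{h-1} \otimes 1$, and we identify $v_j$ with $\theta_j$ as above. By proposition \ref{key}, a nonzero subrepresentation contains a vector $w=\sum_{j \in J}c_jv_j$, where $J$ is a nonempty set of indices that are distinct modulo $n$, and all $c_j \neq 0$. Choose $w$ so that $J$ has as few elements as possible.

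Since $f_j=t^{h_j}\phi^j(e)$, the matrix $\smat{1 & 0 \\ 0 & a}$ acts on $v_j$ by $\omega(a)^{h_j}$ for $a \in \Zp^\times$. By minimality, $h_j$ modulo $p-1$ is constant on $J$. Next, if $s=\max_{j \in J}a_j$, then lemma \ref{killed} gives
\[ t^sFw=\sum_{j \in J,\ a_j=s}c_jv_{j+1}. \]
So $a_j$ is constant on $J$, and $t^sFw$ is again minimal. By iteration, $d_{j+i}$ is independent of $j \in J$ for each $i \geq 0$. The real number $H/(q-1)$ has the periodic expansion $\sum_{i \geq 0}d_ip^{-i-1}$, so that $p^jH/(q-1)=h_j+\sum_{i \geq 0}d_{j+i}p^{-i-1}$. For $j,k \in J$, we get
\[ \frac{(p^j-p^k)h}{q-1}=\frac{h_j-h_k}{p-1} \in \ZZ, \]
and $j=k$ because $h$ is primitive. The subrepresentation thus contains some $v_j$, and hence the generator $v$.
\end{proof}

\Subsection{Supersingular representations}
\label{supersing}

Let $n=2$ and $r=h-1$, so that $0 \leq r \leq p-1$. Here $m=(p-1-r)p+r$, that is, $a_0=p-1-r$ and $a_1=r$. We realize $\Sym^rE^2$ on the forms $P(x,y)$ of degree $r$, with $\smat{a & b \\ c & d} \in \KK$ sending $P$ to $P(ax+cy,bx+dy)$ and with $p \in \Z$ acting trivially. The compact induction $I=\ind_{\KK\Z}^{\G}\Sym^rE^2$ is spanned by the vectors $[g,P]=g \otimes P$. Its Hecke operator $T$ is the $\G$-equivariant endomorphism given by
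\begin{equation}\label{hecke}
T[1,P]=\sum_{j=0}^{p-1}P(1,j)\, u^jF[1,x^r]+P(0,1)\, F^{-1}[1,y^r].
\end{equation}
This is the formula of \S 2.2 of \cite{BR2}, with the residue class of $j$ changed to that of $-j$. Let $\pi=I/T(I)$, and let $w_0$ and $w_1$ be the images in $\pi$ of $[1,x^r]$ and $-F^{-1}[1,y^r]/r!$.

\begin{lemm}\label{indep}
The vectors $w_0$ and $w_1$ are linearly independent.
\end{lemm}

\begin{proof}
We use the support argument of \cite{BL}. The space $I$ is a direct sum indexed by the vertices of the tree $\G/\KK\Z$. If $o$ is the origin, then $[g,P]$ lies at $go$, and the neighbors of $o$ are the $u^jFo$ and $F^{-1}o$. A nonzero $P$ vanishes at no more than $p-1$ of the $p+1$ points of $\mathbf{P}^1(\Fp)$. By \eqref{hecke}, $T[g,P]$ is therefore nonzero at two or more neighbors of $go$.

Given $f \neq 0$ in $I$, take a vertex $s$ of its support which is farthest from the midpoint of the edge $\{o,F^{-1}o\}$. All neighbors of $s$ but one are farther still, so the component of $f$ at $s$ contributes to $Tf$ at such a neighbor $s'$. No other neighbor of $s'$ is in the support of $f$, and so $Tf$ is nonzero at $s'$. Hence no nonzero element of $T(I)$ is supported on $\{o,F^{-1}o\}$.
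\end{proof}

\begin{theo}\label{super}
For $1 \leq h \leq p$, the restriction of $\pi \otimes (\chi \circ \det)$ to $\B$ is isomorphic to $\Pi_2(h,\chi\omega^{h-1} \otimes \chi)$.
\end{theo}

\begin{proof}
By \eqref{twistpi}, we may assume that $\chi=1$. The form $P=\prod_{i=0}^{r-1}(y-ix)/r!$ satisfies $P(1,j)=\binom{j}{r}$ and $P(0,1)=1/r!$, so \eqref{hecke} and lemma \ref{binom} give $u^rt^{p-1-r}Fw_0=w_1$. The vector $w_1$ is fixed by $u$, because $uF^{-1}=F^{-1}u^p$. Moreover, $t$ acts on $\Sym^rE^2$ as the difference operator $P \mapsto P(x,y)-P(x,y-x)$, so that $t^ry^r=r!\,x^r$. Therefore
\begin{equation}\label{twocycle}
t^{p-1-r}Fw_0=w_1 \quad\text{and}\quad t^rFw_1=-w_0.
\end{equation}
Thus $t^mF^2w_0=-w_0$, while $\K\Z$ acts on $w_0$ by $\omega^r \otimes 1$. Corollary \ref{relation} provides a map $\Pi_2(h,\omega^r \otimes 1) \to \pi$ which sends $v_0$ to $w_0$ and $v_1$ to $w_1$. It is injective by corollary \ref{inject} and lemma \ref{indep}. Its image contains the classes of the $[1,t^iy^r]$, and the $t^iy^r$ span $\Sym^rE^2$. Since $\G=\B \cdot \KK$, the map is surjective.
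\end{proof}

Every $h$ with $1 \leq h \leq p$ is primitive for $n=2$, so theorems \ref{main} and \ref{super} together give theorem B.

\section*{List of notations}

Each symbol is listed under the place where it is defined.

\begin{itemize}
\item[Introduction:] $\B$; $\gal$; $E$; $\Z$; $\K$; $\sigma$; $\lambda$; $\one_\sigma$; $\rho$; $\Pi_n(h,\sigma)$; $\omega$; $\omega_n$; $\inert$; $\pi_n$; $\ind(\omega_n^h)$;
\item[Chapter \ref{onerel}:] $q$; $\eps$; $H$; $m$;
\item[\S \ref{operators}:] $u$; $t$; $F$;
\item[\S \ref{criterion}:] $a_j$; $m_j$; $v$; $v_j$;
\item[\S \ref{module}:] $X$; $\Gamma$; $\dfont(W)$; $e$; $d_j$; $f_j$; $h_j$; $\psi$; $\ddiese(W)$;
\item[\S \ref{forms}:] $\Omega(W)$; $L$; $\theta_j$;
\item[\S \ref{dimn}:] $T_\pm$;
\item[\S \ref{supersing}:] $r$; $I$; $T$; $\pi$; $w_0$; $w_1$.
\end{itemize}

\end{document}
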